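\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{nonumtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}
\newtheorem*{outline}{Outline}
\numberwithin{equation}{section}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Hochschild transfers and the Beilinson residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

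\begin{abstract}
Braunling and Wolfson expressed the Tate--Beilinson residue of a flag through the differentials of the Hochschild--Cousin complex. We give a short proof of their theorem, over any field and with no smoothness assumption. Restriction of scalars reduces it to a field of iterated Laurent series, where both sides are the constant term of a Jacobian.
\end{abstract}
\maketitle

Let $X$ be a separated scheme of finite type and pure dimension $n$ over a field $k$. Let $\eta_0>\cdots>\eta_n$ be a flag of points, with $\eta_j$ of codimension $j$. There are three ways to take the residue of an $n$-form along this flag.

The first is due to Tate \cite{Ta} and Beilinson \cite{Be}. The ad\`ele ring $C_0$ of the flag acts on itself. This gives a map $\lambda:C_0\to A_n$ to an algebra of operators, whose Lie homology carries a functional $\phi_{Beil}$. The second, due to Braunling \cite{Br2}, uses a functional $\phi_{HH}$ on the Hochschild homology of $A_n$ instead. The third uses no operators. One follows the differentials of the Hochschild--Cousin complex down the flag,
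\[
HH_n(\OO_{X,\eta_0})\overset{\partial_1}{\longrightarrow}HH_{n-1}^{\eta_1}(\OO_{X,\eta_1})\overset{\partial_2}{\longrightarrow}\cdots\overset{\partial_n}{\longrightarrow}HH_0^{\eta_n}(\OO_{X,\eta_n})\overset{\xi}{\longrightarrow}k,
\]
where $\xi$ is the trace at the closed point. This composite has an ad\`elic version, defined on all of $HH_n(C_0)$. The Main Comparison Theorem of Braunling and Wolfson says that the three constructions agree. Its precise form consists of \cite[Thms.~5.2.1, 5.2.2]{BW}, and we prove both.

\begin{nonumtheorem}[Comparison]
Write $\varepsilon$ for the Hochschild--Kostant--Rosenberg map.
\begin{enumerate}
\item For all $f_0,\ldots,f_n\in C_0$, and in particular for rational functions,
\[
\phi_{Beil}(\lambda f_0\wedge\cdots\wedge\lambda f_n)=\phi_{HH}\,\lambda_*\,\varepsilon(f_0\,\dd f_1\wedge\cdots\wedge\dd f_n).
\]
\item On $HH_n(C_0)$ we have $\phi_{HH}\,\lambda_*=\xi\,\partial_n\cdots\partial_1$.
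\end{enumerate}
\end{nonumtheorem}

See Theorem \ref{thm:main}. For smooth $X$, part (2) can be restated for the coherent Cousin complex, which is the form it takes in \cite{BW}. This is Corollary \ref{cor:smooth}.

The proof in \cite{BW} matches the boundary maps one at a time inside higher Tate categories. It needs quotients of exact categories, the delooping theorem for Tate objects, a relative Morita theory, and the compatibility of Tate realization with localization. The passage to Lie homology is imported from \cite{Br2}. We use none of these. Instead, we pick any $t_j\in\OO_{X,\eta_n}$ vanishing at $\eta_j$ but not at $\eta_{j-1}$. Then $C_0$ is a finite algebra over $F=k((t_n))\cdots((t_1))$. Both sides of (2) factor through restriction of scalars to $F$, and two direct calculations show that each of them is
\[
HH_n(C_0)\xrightarrow{\ \text{transfer}\ }HH_n(F)\cong\Omega^n_F\xrightarrow{\ \text{coefficient of }\frac{\dd t_1}{t_1}\wedge\cdots\wedge\frac{\dd t_n}{t_n}\ }k.
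\]
Part (1) follows from a commutation rule which holds for Lie chains and Hochschild chains alike.

Most of the ingredients have a history. The commutator formula for the residue is due to Tate \cite{Ta} and Arbarello--De Concini--Kac \cite{ADK} for $n=1$, and to Braunling \cite{Br1} in general. Proposition \ref{prop:symbols} and Lemma \ref{lem:operator} are versions of results in \cite{Br1,Br2}, for which we give short proofs. Computing residues by a trace to a Laurent series field is classical; see \cite{Se} for curves and \cite{Ye} in higher dimension. In $K$-theory, Kato \cite{Ka} defined a residue as a boundary map followed by a transfer; see also \cite[\S7.3]{GO}. Our use of $\mathbf{P}^1$ is borrowed from the proof of Bass's fundamental theorem \cite[\S6]{TT}. Brown and Walker \cite[Thm.~4.36]{BrW} identify $\xi$ with the Grothendieck residue, up to sign, at a smooth rational point in characteristic zero. Their result is a close relative of Lemma \ref{lem:boundary}, but we do not use it.

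One definition needs care. In \cite{BW} the symbol $\phi_{HH}$ is constructed by excision, which presupposes local units in certain ideals. We apply the same maps and exact sequences to Hochschild homology with coefficients, where no such hypothesis is needed. Appendix \ref{app} proves that the two constructions agree whenever the local units exist. It also shows that they do not exist for $A_n$, so that the version with coefficients is the one to use there.

\begin{outline}
In \S\ref{sec:tools} we list the standard facts that we use. In \S\ref{sec:cubical} we compare the Lie and Hochschild symbols of a cubical algebra. The two calculations for $F$ are in \S\ref{sec:laurent}. In \S\ref{sec:flag} we reduce an arbitrary flag to $F$ and prove the theorem.
\end{outline}

\section{Tools from Hochschild homology}\label{sec:tools}

\begin{conventions}
Rings are commutative $k$-algebras. Differential forms and Hochschild homology are taken over $k$, without any topology. We assume $n\geq1$, since for $n=0$ all three residues are the trace of a finite $k$-algebra. We fix all signs below. Other customary conventions change each residue by a sign depending only on $n$. References to \cite{BW} follow the arXiv version.
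\end{conventions}

For a bimodule $M$ over an algebra $A$, write $(C(A,M),b)$ for the Hochschild complex $M\otimes A^{\otimes\bullet}$ and $H_*(A,M)$ for its homology. Put $C(A)=C(A,A)$. We write $\Perf_Z$ for perfect complexes with support in a closed set $Z$, or in the zero set of an ideal $Z$, and $HH^Z$ for the Hochschild homology of this dg category.

\begin{enumerate}
\item[(H1)] (\cite[\S1.3, Thm.~3.4.4, \S4.2]{Lo}) Antisymmetrization,
\[
\varepsilon(a_0\otimes a_1\wedge\cdots\wedge a_m)=\sum_{\pi\in S_m}\operatorname{sgn}(\pi)\,a_0\otimes a_{\pi(1)}\otimes\cdots\otimes a_{\pi(m)},
\]
is a chain map from the Chevalley--Eilenberg complex $A\otimes\bigwedge^\bullet A$ to $C(A)$. For a ring $S$ it induces an algebra map $\varepsilon:\Omega^*_S\to HH_*(S)$, where the target has the shuffle product. This map is bijective if $S$ is smooth, and hence if $S$ is a filtered colimit of smooth rings.

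\item[(H2)] (Keller \cite{Ke1}) Hochschild homology of dg categories is Morita invariant. A sequence of dg categories which is exact up to direct summands gives a natural long exact sequence. If the categories and functors are linear over a ring $B$, all the resulting maps are right $HH_*(B)$-linear, by naturality of the shuffle product.

\item[(H3)] (Thomason--Trobaugh \cite[2.6.3, 5.2.2]{TT}) Let $Z'\subseteq Z$ be closed in a Noetherian scheme $Y$. Then $\Perf_{Z'}(Y)\to\Perf_Z(Y)\to\Perf_{Z-Z'}(Y-Z')$ is exact up to direct summands. A flat map $S\to S'$ of Noetherian rings with $S/I\cong S'/IS'$ induces an equivalence $\Perf_I(S)\simeq\Perf_I(S')$.

\item[(H4)] (\cite{Mc}, \cite[\S10]{BGT}) The Dennis trace $K\to HH$ is natural for dg functors and commutes with the boundary maps of localization. It sends a unit $u$ in $K_1$ to $\varepsilon(\dd u/u)$, and the free module of rank one in $K_0$ to $1$. We sign the boundary maps so that a uniformizer goes to the class of the residue field.
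\end{enumerate}

\section{The two symbols of a cubical algebra}\label{sec:cubical}

\subsection{Definitions}
Let $A$ be a unital algebra with two-sided ideals $I_i^\pm$ such that $I_i^++I_i^-=A$ for $1\leq i\leq n$. Put
\[
I_i^0=I_i^+\cap I_i^-,\qquad J_0=A,\qquad J_j=I_1^0\cap\cdots\cap I_j^0,
\]
and let $\tau:J_n/[J_n,A]\to k$ be a linear map. This is an \emph{$n$-fold cubical algebra with trace}. Choose $P_i^\pm\in I_i^\pm$ with $P_i^++P_i^-=1$, and write $P_i=P_i^+$. Then $[P_i,a]=-[P_i^-,a]$ lies in $I_i^0$ for all $a\in A$.

Every $x\in J_{j-1}$ is a sum $x^++x^-$ with $x^\pm\in J_{j-1}\cap I_j^\pm$, for instance $x^\pm=xP_j^\pm$. The term $x^+$ is unique modulo $J_j$. So $\Lambda(x)=x^+$ defines a bimodule map $J_{j-1}\to J_{j-1}/J_j$.

\begin{definition}\label{def:HH}
The \emph{Hochschild symbol} is $\phi_{HH}=\tau\,d_n\cdots d_1:HH_n(A)\to k$, where $d_j$ is $\Lambda$ followed by the connecting map:
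\[
d_j:H_m(A,J_{j-1})\overset{\Lambda}{\longrightarrow}H_m(A,J_{j-1}/J_j)\longrightarrow H_{m-1}(A,J_j).
\]
\end{definition}

Next we recall Beilinson's functional \cite[\S1]{Be}; see \cite[\S\S3--4]{Br1} for an exposition of the complexes. Let $W=\bigwedge^{\geq1}A$ be the Chevalley--Eilenberg complex with trivial coefficients. We write $b$ for the Lie differentials too, normalized by $b(x\wedge y)=[x,y]$. Consider the subcomplexes
\[
W_i^\pm=I_i^\pm\wedge{\textstyle\bigwedge^\bullet}A,\qquad W_i^0=W_i^+\cap W_i^-,\qquad W_s=\bigcap_iW_i^{s_i}\quad\text{for }s\in\{+,-,0\}^n.
\]
The $W_s$ are indexed by the faces of a cube and form a resolution of $W$. The functional $\phi_{Beil}:H_{n+1}^{\mathrm{Lie}}(A,k)\to k$ is the iterated connecting map of this resolution, followed by $\tau$. (In the associated spectral sequence, this connecting map is the inverse of the differential on page $n+1$.) Explicitly, let $w$ be an $(n+1)$-cycle. Take any chains $x_s\in W_s$, of degree $n+1$ minus the number of zeros in $s$, such that
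\begin{equation}\label{eq:zigzag}
\sum_{s\in\{+,-\}^n}x_s=w,\qquad bx_s=\sum_{i:\,s_i\neq0}s_i\,(-1)^{\#\{l>i\,:\,s_l=0\}}\,x_{s[i]}.
\end{equation}
Here $s[i]$ is $s$ with its $i$-th entry replaced by $0$. Then $\phi_{Beil}(w)=\tau(x_{0\ldots0})$.

\subsection{Comparison}
Let $z\mapsto z^\wedge$ denote the chain map $A\otimes\bigwedge^mA\to\bigwedge^{m+1}A$ given by $a\otimes v\mapsto a\wedge v$.

\begin{proposition}[cf.\ \cite{Br1,Br2}]\label{prop:symbols}
Let $A$ be as above.
\begin{enumerate}
\item The symbol $\phi_{HH}$ is induced by $a_0\otimes\cdots\otimes a_n\mapsto\tau(a_0[P_1,a_1]\cdots[P_n,a_n])$.
\item For every cycle $z\in A\otimes\bigwedge^nA$ we have $\phi_{Beil}(z^\wedge)=\phi_{HH}(\varepsilon z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
On either of the complexes $C(A)$ and $A\otimes\bigwedge^\bullet A$, let $h_i^\pm$ multiply the first tensor factor on the right by $P_i^\pm$. Put $h_i^0=bh_i^+-h_i^+b$. From $h_i^++h_i^-=1$ and $b^2=0$ we get
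\begin{equation}\label{eq:rule}
bh_i^\pm=h_i^\pm b\pm h_i^0,\qquad bh_i^0=-h_i^0b.
\end{equation}
For $\sigma\in\{+,-,0\}$, the operator $h_i^\sigma$ takes chains with first factor in an ideal $J$ to chains with first factor in $J\cap I_i^\sigma$. This is clear for $\sigma=\pm$, and follows for $\sigma=0$ by using both signs in \eqref{eq:rule}. The map $\varepsilon$ commutes with $b$ and $h_i^\pm$, and hence with $h_i^0$.

(1) All Hochschild face maps except the zeroth commute with $h_j^+$. Therefore
\[
h_j^0(a_0\otimes a_1\otimes\cdots\otimes a_m)=a_0[P_j,a_1]\otimes a_2\otimes\cdots\otimes a_m.
\]
If $y$ is a cycle in $C(A,J_{j-1})$, then $h_j^+y$ lifts $\Lambda y$. So $d_j[y]=[bh_j^+y]=[h_j^0y]$. Thus $\phi_{HH}=\tau h_n^0\cdots h_1^0$, which is the stated formula.

(2) Put $x_s=(h_n^{s_n}\cdots h_1^{s_1}z)^\wedge\in W_s$. The first equation in \eqref{eq:zigzag} holds for $w=z^\wedge$ because $h_i^++h_i^-=1$. For the second, move $b$ to the right by \eqref{eq:rule} until it meets the cycle $z$. Since $\varepsilon$ is the identity in degree zero,
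\[
\phi_{Beil}(z^\wedge)=\tau(h_n^0\cdots h_1^0z)=\tau(h_n^0\cdots h_1^0\,\varepsilon z)=\phi_{HH}(\varepsilon z).\qedhere
\]
\end{proof}

\section{Iterated Laurent series}\label{sec:laurent}

Put $F_n=k$, $F_{j-1}=F_j((t_j))$ and $F=F_0$. Let $\CT:F\to k$ be the constant term in all variables, and let $D_i=t_i\,\partial/\partial t_i$. The $D_i$ are derivations, so we may define
\[
\Res:\Omega^n_F\longrightarrow k,\qquad f_0\,\dd f_1\wedge\cdots\wedge\dd f_n\longmapsto\CT\bigl(f_0\det(D_if_l)_{1\leq i,l\leq n}\bigr).
\]
For every finite extension $k'/k$, the ring $F\otimes_kk'=k'((t_n))\cdots((t_1))$ is reduced. So $F/k$ is separable, and $F$ is a filtered union of smooth rings. By (H1),
\begin{equation}\label{eq:HKR}
\varepsilon:\Omega_F^n\overset{\sim}{\longrightarrow}HH_n(F).
\end{equation}

\subsection{The residue via operators}
Of Tate objects \cite{BGW1} we need only the definition, as formal ind-pro limits. Define functors $U_j$ from finite-dimensional $F_j$-vector spaces to $(n-j)$-Tate vector spaces over $k$ by $U_n=\mathrm{id}$ and
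\begin{equation}\label{eq:U}
U_{j-1}(M)=\varinjlim_N\varprojlim_mU_j(N/t_j^mN).
\end{equation}
Here $N$ runs through the finitely generated $F_j[[t_j]]$-submodules of $M$. The standard $n$-Tate object is $V=U_0(F)$, and $A_n=\End(V)$. Multiplication gives a map $\mu:F\to A_n$, which we often omit from the notation.

We spell out $A_n$ and its cubical structure \cite{Be,BGW2} in matrices. Let $A_0=k$, and let $A_{n-1}=\End(U_1F_1)$, with ideals indexed by $2,\ldots,n$. By the formula for morphisms of ind-pro objects, an element of $A_n$ is a matrix $(a_{pq})_{p,q\in\mathbf{Z}}$ over $A_{n-1}$ with finitely many non-zero entries in each quadrant $\{p\leq c,\ q\geq-c\}$. The entry $a_{pq}$ maps the coefficient of $t_1^q$ to that of $t_1^p$. The ideals and the trace are as follows.
\begin{itemize}
\item $I_1^+$ consists of the matrices with $a_{pq}=0$ for $p\ll0$, and $I_1^-$ of those with $a_{pq}=0$ for $q\gg0$.
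\item For $i\geq2$, $I_i^\pm$ consists of the matrices with all entries in the ideal $I_i^\pm$ of $A_{n-1}$.
\item $\tau(a)=\sum_p\tau(a_{pp})$, starting from the identity on $A_0$.
\end{itemize}
We take $P_1$ to be diagonal with entries $\mathbf{1}_{p\geq0}$. For $i\geq2$ we take $P_i$ to be diagonal with each diagonal entry equal to the $P_i$ of $A_{n-1}$.

\begin{lemma}\label{lem:operator}
On $\Omega_F^n$ we have $\phi_{HH}\,\mu_*\,\varepsilon=\Res$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:symbols}(1) and antisymmetrization, it suffices to show that
\begin{equation}\label{eq:local}
\tau(f_0[P_1,f_1]\cdots[P_n,f_n])=\CT(f_0\,D_1f_1\cdots D_nf_n).
\end{equation}
We use induction on $n$, the case $n=0$ being trivial. If $f=\sum_af^{(a)}t_1^a$ with $f^{(a)}\in F_1$, then the entries of $f$, $[P_1,f]$ and $[P_i,f]$ (for $i\geq2$) at the position $(q+a,q)$ are
\[
f^{(a)},\qquad(\mathbf{1}_{q+a\geq0}-\mathbf{1}_{q\geq0})f^{(a)},\qquad[P_i,f^{(a)}].
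\]
Since $\sum_q(\mathbf{1}_{q+a\geq0}-\mathbf{1}_{q\geq0})=a$, the left side of \eqref{eq:local} equals
\[
\sum_{a_0+\cdots+a_n=0}a_1\,\tau\bigl(f_0^{(a_0)}f_1^{(a_1)}[P_2,f_2^{(a_2)}]\cdots[P_n,f_n^{(a_n)}]\bigr).
\]
The sum is finite, as each $a_i$ is bounded below. By induction it is the right side of \eqref{eq:local}.
\end{proof}

\subsection{The residue via boundary maps}
Let $r_j$ be the boundary map of localization, followed by restriction of scalars to $F_j$:
\[
r_j:HH_m(F_{j-1})\longrightarrow HH_{m-1}^{(t_j)}(F_j[[t_j]])\longrightarrow HH_{m-1}(F_j).
\]

\begin{lemma}\label{lem:boundary}
On $\Omega_F^n$ we have $r_n\cdots r_1\,\varepsilon=\Res$.
\end{lemma}

\begin{proof}
Again we use induction on $n$, starting from the trivial case $n=0$. Write $B=F_1$ and $t=t_1$.

\textit{(Step 1)} We claim that $\Omega_F^n$ is additively generated by
\begin{enumerate}
\item[(a)] the forms coming from $B[[t]]$,
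\item[(b)] the forms coming from $B[t^{-1}]$,
\item[(c)] the forms $\frac{\dd t}{t}\wedge\beta$ with $\beta\in\Omega_B^{n-1}$.
\end{enumerate}
Given $f_0\,\dd f_1\wedge\cdots\wedge\dd f_n$, choose $c\geq1$ with all $f_i\in t^{1-c}B[[t]]$. Write each $f_i$ as a Laurent polynomial plus a tail in $t^{nc+1}B[[t]]$, and expand. A term containing a tail is of type (a): one factor is divisible by $t^{nc}$, and the other $n$ factors have poles of order at most $c$. What remains is a sum of forms $t^a\alpha$ and $t^a\frac{\dd t}{t}\wedge\beta$ with $\alpha,\beta\in\Omega_B^*$. These are of type (a) for $a>0$, of type (b) for $a<0$, and of type (a) or (c) for $a=0$.

\textit{(Step 2)} Both sides vanish on types (a) and (b). For $\Res$, the row $(D_1f_l)_l$ of the Jacobian is divisible by $t$ in $B[[t]]$, respectively by $t^{-1}$ in $B[t^{-1}]$. The map $r_1$ kills the image of $HH_n(B[[t]])$ by exactness of the localization sequence. Next, pull back along $\Spec B[[t]]\to\mathbf{P}^1_B$. For a complex supported at $0$, restriction of scalars to $B$ is $\mathbf{R}\Gamma(\mathbf{P}^1_B,-)$. So on $HH_n(B[t^{-1}])$ the map $r_1$ is the composite
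\[
HH_n(\mathbf{P}_B^1-\{0\})\longrightarrow HH_{n-1}^{\{0\}}(\mathbf{P}_B^1)\longrightarrow HH_{n-1}(\mathbf{P}_B^1)\overset{\mathbf{R}\Gamma}{\longrightarrow}HH_{n-1}(B).
\]
The first two arrows are consecutive in a localization sequence, so the composite is zero.

\textit{(Step 3)} In $K$-theory the boundary of $t$ is $[B[[t]]/t]$, which restricts to $[B]$. Hence $r_1\varepsilon(\dd t/t)=1$ by (H4). As $r_1$ is $HH_*(B)$-linear, $r_1\varepsilon(\frac{\dd t}{t}\wedge\beta)=\varepsilon(\beta)$. We also have $\Res(\frac{\dd t}{t}\wedge\beta)=\Res(\beta)$. So the two sides agree on type (c) by induction.
\end{proof}

\section{The residue of a flag}\label{sec:flag}

\subsection{Ad\`eles and their boundary maps}
We return to $X$ and its flag, and regard the $\eta_j$ as primes of $R=\OO_{X,\eta_n}$. As in \cite[\S5.1]{BW}, put
\[
L_n=R,\qquad C_j=\varprojlim_mL_j/\eta_j^mL_j,\qquad L_{j-1}=C_j\otimes_RR_{\eta_{j-1}}.
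\]
By descending induction, $C_j$ is Noetherian and faithfully flat over $R_{\eta_j}$. The ideal $\eta_0C_0$ is nilpotent, so $HH^{\eta_0}(C_0)=HH(C_0)$.

For $1\leq j\leq n$ choose any $t_j\in\eta_j-\eta_{j-1}$. It is a non-zero non-unit in the one-dimensional local domain $R_{\eta_j}/\eta_{j-1}$. So it generates an $\eta_j$-primary ideal there, and inverting it gives the fraction field. Hence
\begin{equation}\label{eq:param}
(\eta_{j-1},t_j)C_j\ \text{ contains a power of }\eta_jC_j,\qquad(C_j/\eta_{j-1})[t_j^{-1}]=C_{j-1}/\eta_{j-1}.
\end{equation}
Apply (H3), including its second part for the flat map $C_j[t_j^{-1}]\to C_{j-1}$. We find that
\begin{equation}\label{eq:loc}
\Perf_{\eta_j}(C_j)\longrightarrow\Perf_{\eta_{j-1}}(C_j)\longrightarrow\Perf_{\eta_{j-1}}(C_{j-1})
\end{equation}
is exact up to direct summands. Its boundary map is the \emph{ad\`ele boundary map}
\[
\partial_j:HH_m^{\eta_{j-1}}(C_{j-1})\longrightarrow HH_{m-1}^{\eta_j}(C_j).
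\]
The trace $\xi:HH_0^{\eta_n}(C_n)\to k$ is induced by restriction of scalars to $k$.

There is also a sequence \eqref{eq:loc} with each $C_i$ replaced by $R_{\eta_i}$. It is obtained from the coniveau filtration of $\Perf(X)$ by localizing at $\eta_j$ and keeping only the complexes supported on $\overline{\{\eta_{j-1}\}}$. Its boundary map is therefore the component of the Hochschild--Cousin differential from $\eta_{j-1}$ to $\eta_j$. Base change maps this sequence to \eqref{eq:loc}. So on classes coming from $HH_n(R_{\eta_0})$, the map $\xi\,\partial_n\cdots\partial_1$ is the composite of Cousin differentials displayed in the introduction.

The \emph{Tate realization} $\Theta_j$ takes finitely generated $C_j$-modules killed by a power of $\eta_j$ to $(n-j)$-Tate vector spaces \cite[\S7.2]{BGW1}. The functor $\Theta_n$ is the forgetful functor, and
\begin{equation}\label{eq:Theta}
\Theta_{j-1}(M)=\varinjlim_N\varprojlim_m\Theta_j(N/\eta_j^mN),
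\end{equation}
where $N$ runs through the finitely generated $C_j$-submodules of $M$. Beilinson's operator algebra for the flag is $\End(\Theta_0C_0)$; see \cite[Thm.~5]{BGW2}. We will see in Lemma \ref{lem:transfer} that $\Theta_0C_0\cong V$. Any such isomorphism identifies this algebra with $A_n$, and turns multiplication into a homomorphism $\lambda:C_0\to A_n$. On projective $C_0$-modules, the functor $\Hom(V,\Theta_0(-))$ is then extension of scalars along $\lambda$. So the map $HH_n(C_0)\to HH_n(A_n)$ of \cite{BW}, which is induced by this functor, is $\lambda_*$.

\subsection{Restriction of scalars}

\begin{lemma}[Normalization]\label{lem:norm}
There are $k$-algebra maps $F_j\to C_j$ for $j\geq0$, extending to $F_j[[t_j]]\to C_j$ for $j\geq1$, which send the variables to the chosen elements and are compatible with the maps $C_j\to C_{j-1}$. For every $e\geq1$, the ring $C_j/\eta_j^e$ is finite over $F_j$, and $C_j/\eta_{j-1}^e$ is finite over $F_j[[t_j]]$.
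\end{lemma}

\begin{proof}
The rings are Noetherian, so finiteness for $e=1$ implies it for all $e$. We use descending induction on $j$. As $\eta_n$ is a closed point, $C_n/\eta_n$ is finite over $F_n=k$. Suppose $F_j\to C_j$ is given and $C_j/\eta_j$ is finite over $F_j$. The map extends to $F_j[[t_j]]$, since $C_j$ is $\eta_j$-adically complete. The module $Q=C_j/\eta_{j-1}$ is $t_j$-adically separated by Krull's intersection theorem, and $Q/t_jQ$ is finite over $F_j$ by \eqref{eq:param}. By Nakayama's lemma for complete rings \cite[Thm.~8.4]{Ma}, $Q$ is finite over $F_j[[t_j]]$. Finally, $t_j$ is a unit in $C_{j-1}$. So we obtain $F_{j-1}\to C_{j-1}$, and $C_{j-1}/\eta_{j-1}=Q[t_j^{-1}]$ is finite over $F_{j-1}$.
\end{proof}

Restriction of scalars therefore defines \emph{transfers} $T_j:HH_*^{\eta_j}(C_j)\to HH_*(F_j)$, and $T_n=\xi$ in degree zero.

\begin{lemma}[Transfer]\label{lem:transfer}
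With this notation:
\begin{enumerate}
\item $T_j\,\partial_j=r_j\,T_{j-1}$ for $1\leq j\leq n$;
\item $\Theta_0C_0\cong V$, and $\lambda_*=\mu_*T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $F_j[[t_j]]$ is regular, so a complex over it with finitely generated total cohomology is perfect. By Lemma \ref{lem:norm}, restriction of scalars gives the vertical functors in
\[
\begin{array}{ccccc}
\Perf_{\eta_j}(C_j)&\longrightarrow&\Perf_{\eta_{j-1}}(C_j)&\longrightarrow&\Perf_{\eta_{j-1}}(C_{j-1})\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
\Perf_{(t_j)}(F_j[[t_j]])&\longrightarrow&\Perf(F_j[[t_j]])&\longrightarrow&\Perf(F_{j-1}).
\end{array}
\]
The left square clearly commutes. The right one commutes because the natural map $M[t_j^{-1}]\to M\otimes_{C_j}C_{j-1}$ is a quasi-isomorphism for $M\in\Perf_{\eta_{j-1}}(C_j)$. Indeed, by flatness it suffices to check this for modules killed by $\eta_{j-1}$, where it follows from \eqref{eq:param}. Now use the naturality of the boundary map, and restrict scalars further to $F_j$.

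(2) We show by descending induction that $\Theta_j$ is naturally isomorphic to restriction of scalars to $F_j$, followed by $U_j$. This is clear for $j=n$. For the inductive step, compare \eqref{eq:Theta} with \eqref{eq:U} for a module $M$ killed by $\eta_{j-1}^e$. As $C_j/\eta_{j-1}^e$ is finite over $F_j[[t_j]]$, the finitely generated $C_j$-submodules of $M$ form a cofinal family of finitely generated $F_j[[t_j]]$-submodules. On each of them, the $\eta_j$-adic and $t_j$-adic filtrations are cofinal in one another by \eqref{eq:param}. So the two ind-pro objects agree, naturally in $M$.

Thus $\Theta_0C_0\cong V^{\oplus d}$ with $d=\dim_FC_0\geq1$. Sending $t_1^p$ in the $i$-th summand to $t_1^{dp+i}$ gives $V^{\oplus d}\cong V$. Moreover, $\Hom(V,\Theta_0M)\cong\Hom(V,U_0M)\cong M\otimes_FA_n$ naturally in $M$. Passing to Hochschild homology gives $\lambda_*=\mu_*T_0$.
\end{proof}

\subsection{The comparison theorem}

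\begin{theorem}[Comparison]\label{thm:main}
Let $X$ be a separated scheme of finite type and pure dimension $n$ over a field $k$, with a flag $\eta_0>\cdots>\eta_n$ such that $\eta_j$ has codimension $j$.
\begin{enumerate}
\item For all $f_0,\ldots,f_n\in C_0$,
\[
\phi_{Beil}(\lambda f_0\wedge\cdots\wedge\lambda f_n)=\phi_{HH}\,\lambda_*\,\varepsilon(f_0\,\dd f_1\wedge\cdots\wedge\dd f_n).
\]
In particular, the Tate--Beilinson residue of rational forms is the composite
\[
\Omega^n_{\OO_{X,\eta_0}}\overset{\varepsilon}{\longrightarrow}HH_n(\OO_{X,\eta_0})\longrightarrow HH_n^{\eta_0}(C_0)\overset{\lambda_*}{\longrightarrow}HH_n(A_n)\overset{\phi_{HH}}{\longrightarrow}k.
\]
\item On $HH_n(C_0)$ we have $\phi_{HH}\,\lambda_*=\xi\,\partial_n\cdots\partial_1$. In particular, the Tate--Beilinson residue of a rational form $\omega$ is obtained from $\varepsilon(\omega)$ by applying the Hochschild--Cousin differentials along the flag, and then the trace.
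\end{enumerate}
\end{theorem}

\begin{proof}
(1) The operators $\lambda f_i$ commute, so $\lambda f_0\otimes\lambda f_1\wedge\cdots\wedge\lambda f_n$ is a Lie cycle. Apply Proposition \ref{prop:symbols}(2).

(2) Let $z\in HH_n(C_0)$. By \eqref{eq:HKR}, $T_0z=\varepsilon(\alpha)$ for some $\alpha\in\Omega_F^n$. Lemmas \ref{lem:transfer}(2), \ref{lem:operator}, \ref{lem:boundary} and \ref{lem:transfer}(1), in this order, give
\[
\phi_{HH}(\lambda_*z)=\phi_{HH}(\mu_*\varepsilon\alpha)=\Res(\alpha)=r_n\cdots r_1T_0z=\xi\,\partial_n\cdots\partial_1z.\qedhere
\]
\end{proof}

Suppose now that $X$ is smooth. The groups $H^j_{\eta_j}(C_j\otimes_R\Omega_R^n)$ are linked by the boundary maps of local cohomology for the supports in \eqref{eq:loc}. These are the ad\`elic differentials of the coherent Cousin complex. Let $\rho:C_0\otimes_R\Omega_R^n\to H^n_{\eta_n}(C_n\otimes_R\Omega_R^n)$ be their composite.

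\begin{corollary}\label{cor:smooth}
For smooth $X$, the HKR map with supports identifies $H^n_{\eta_n}(C_n\otimes_R\Omega_R^n)$ with $HH_0^{\eta_n}(C_n)$, and $\xi\rho=\phi_{HH}\,\lambda_*\,\varepsilon$ on $C_0\otimes_R\Omega_R^n$.
\end{corollary}

\begin{proof}
By Keller \cite[Thm.~5.2]{Ke2}, on a Noetherian separated scheme $HH^Z$ is naturally the hypercohomology with support in $Z$ of the sheafified Hochschild complex, compatibly with the localization sequences. By (H1), the top homology of $C(R)$ is $\Omega_R^n$, in degree $n$. Truncation thus gives a morphism $\Omega_R^n[n]\to C(R)$ in the derived category of $R$, and hence compatible morphisms $C_j\otimes_R\Omega_R^n[n]\to C(C_j)$. Taking cohomology with supports gives the HKR maps
\[
H^j_{\eta_j}(C_j\otimes_R\Omega_R^n)\longrightarrow HH_{n-j}^{\eta_j}(C_j).
\]
They equal $\varepsilon$ for $j=0$. They come from morphisms of complexes, so they commute with boundary maps; this requirement fixes their signs, as it does in \cite[\S2]{BW}. For $j=n$ we may replace $C_n$ by $R$ on both sides. The map is then bijective, because each free module $\Omega_R^q$ has local cohomology only in degree $n$. The formula now follows from Theorem \ref{thm:main}(2).
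\end{proof}

\appendix
\section{The Hochschild symbol via excision}\label{app}

This appendix only matches definitions, and is not used in the proofs above. Let $A$ be as in \S\ref{sec:cubical}. Suppose each $J_j$ has \emph{local left units}: every finite subset of $J_j$ is fixed under left multiplication by some element of $J_j$. This holds for the cubical algebras called good in \cite{BW}.

Put $E=J_{j-1}$, $J=J_j$ and $N=\ker(C(E)\to C(E/J))$. By Wodzicki \cite[Thm.~3.1, Cor.~4.5]{Wo}, the bar complex of $J$ is acyclic and $C(J)\to N$ is a quasi-isomorphism. The algebra $E/J$ is the product of the algebras $E^\pm=E/(E\cap I_j^\mp)$. In these terms $\Lambda$ is the algebra map $x\mapsto(\bar x,0)$. The symbol of \cite[\S3.2]{BW} is $\tau\,d'_n\cdots d'_1$, where
\[
d'_j:HH_m(E)\overset{\Lambda}{\longrightarrow}HH_m(E/J)\longrightarrow H_{m-1}(N)\cong HH_{m-1}(J).
\]

\begin{lemma}
Under this hypothesis, $\tau\,d'_n\cdots d'_1$ is the symbol of Definition \ref{def:HH}.
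\end{lemma}

\begin{proof}
We have $C(J)\subseteq C(E,J)\subseteq N$. Following Wodzicki, filter $C(E,J)$ by allowing only the last $p$ tensor factors to lie outside $J$. The zeroth step is $C(J)$. For $p\geq1$ the graded piece is a shift of the bar complex of $J$, tensored with $(E/J)\otimes E^{\otimes(p-1)}$, and so it is acyclic. Thus both inclusions are quasi-isomorphisms.

Let $y$ be a cycle in $C(E)$. Since $bh_j^+y=h_j^0y\in C(E,J)$, the image of $h_j^+y$ in $C(E/J)$ is a cycle. It has the same projections to $C(E^+)$ and $C(E^-)$ as $\Lambda y$, namely $\bar y$ and $0$. By excision, these projections identify $HH_*(E^+\times E^-)$ with $HH_*(E^+)\oplus HH_*(E^-)$. So the two cycles are homologous. Hence $d'_j[y]=[h_j^0y]$ in $H_*(N)\cong H_*(E,J)$, and therefore also in $H_*(A,J)$. Thus the natural maps $HH_*(J_j)\to H_*(A,J_j)$ intertwine $d'_j$ with $d_j$. For $j=0$ this map is the identity, and for $j=n$ it respects $\tau$.
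\end{proof}

\begin{remark}
Proposition 4.5.2 in the arXiv version of \cite{BW} asserts that $A_n$ satisfies the hypothesis, but this is not the case. Let $a\in J_1$ have entries $a_{q,-q}=1$ for $q\geq0$, and zeros elsewhere. If $ea=a$, then $e_{qq}=1$ for all $q\geq0$, so $e\notin I_1^-$. (For $n=1$, essentially the same operator appears in \cite[\S3]{BGW2} as an element of $I_1^0$ of infinite rank.) Definition \ref{def:HH} avoids this difficulty, and with it the comparison theorem holds as stated.
\end{remark}

\end{document}
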